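\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbf D}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Qi}{\widetilde Q}
\newcommand{\Lperm}{L^{\mathrm{perm}}}
\newcommand{\Ltor}{L^{\mathrm{tor}}}
\newcommand{\Lrich}{L^{\mathrm{Rich}}}
\newcommand{\Lplab}{L^{\mathrm{plab}}}
\newcommand{\Lcox}{L^{\mathrm{Cox}}}
\newcommand{\Ptop}{P^{\mathrm{top}}}

\begin{document}

\title{Positroid links, open books, and bigons}
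\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Galashin and Lam on plabic links.

The first says that the permutation, toric, Richardson, plabic, and Coxeter descriptions of a positroid link agree. We prove it by placing strands in the pages of an open book. For plabic graphs, the isotopy is a linear interpolation of tangent angles.

The second computes the point count of a leaf recurrent plabic graph from its HOMFLY polynomial. We deduce it from inclusion--exclusion and one skein relation, which also handles the base case.
\end{abstract}

\maketitle

\section{Introduction}

Plabic graphs~\cite{Pos} give rise both to cluster algebras and to links~\cite{STWZ,FPST}. For open positroid varieties, Galashin and Lam~\cite{GLqt} related the point count to the HOMFLY polynomial of a \emph{positroid link}. In~\cite{GL}, they proved that five descriptions of this link are equivalent, and they extended the point count formula to \emph{leaf recurrent} plabic graphs. Closely related isotopies appear in~\cite{STWZ,CGGS,GLmon}; see~\cite{Sch,MT} for later work on these links. The purpose of this paper is to simplify the proofs of both theorems of~\cite{GL}.

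The first part concerns the isotopies (Theorem~\ref{thm:iso}). In~\cite{GL}, the Richardson braid is folded onto a Le-diagram, the result is matched with the link of a special plabic graph, and the strands of that graph are straightened by a sequence of divide moves. We instead view the permutation link as an arc presentation in the sense of Cromwell~\cite{Cro}, and compare the other links with it directly. For an arbitrary reduced plabic graph, one application of Hopf's Umlaufsatz shows that every strand can be pushed into its own page. For the Richardson braid, it is enough to slide each strand across one disk and then turn the pages. Le-diagrams, divide moves, and Postnikov's theorem that reduced graphs are connected by moves are not needed.

The second part concerns the point count (Theorem~\ref{thm:count}). The induction and its skein relation are those of~\cite{GL}, but we replace the two longest steps. The leaf recurrence is obtained in~\cite{GL} by describing a divisor in the cluster variety with the help of the cluster automorphism torus; we get it from inclusion--exclusion in a few lines. The base case is obtained in~\cite{GL} by decomposing the link as a connected sum; we get it from the skein relation already used in the inductive step.

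No result of~\cite{GL} is used. The substantial inputs are Postnikov's description of the strands of a reduced graph, Muller's localization theorem, and the fact that the point count of a quiver is well defined. Each is stated below.

\section{Main results}

Angles are measured \emph{clockwise and in full turns}, and $\omega(t)\in\C$ is the unit vector at angle $t$. Let $\D$ be the closed unit disk. We regard $S^3$ as $\D\times(\R/\Z)$ with the circle over each point of $\partial\D$ collapsed. The circle $\partial\D$ is the \emph{binding}, and the disk $\D\times\{t\}$ is \emph{page $t$}. In link diagrams, $t\in(0,1)$ is the height. A simple arc which joins two points of the binding within a page, and is alone in that page, can be isotoped to any other such arc with the same ends. All links are oriented.

\subsection{Positroid links}
Fix $\pi\in S_N$ without fixed points. For $j\in\Z$, let $f(j)$ be the integer with $j<f(j)<j+N$ that is congruent to $\pi(j)$ modulo $N$. We recall the links of~\cite[Section~2.1]{GL}.

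\subsubsection{Permutation link}
Put the label $j$ at $\omega(j/N)\in\partial\D$. The link $\Lperm_\pi$ is the union of the chords $j\to\pi(j)$, where the chord ending at $b$ lies in page $b/N$. In its diagram, the chord with the larger target is on top.

\subsubsection{Toric permutation link}
On $\T=\R^2/\Z^2$, join the point $d_j=(j/N,-j/N)$ to $d_{\pi(j)}$ by the segment with displacement $(s,1-s)$, where $s=(f(j)-j)/N$. At each crossing, put the steeper segment on top. This defines $\Ltor_\pi\subset\T\times(0,1)$. The thickened torus is embedded in the standard way, with horizontal circles bounding disks below it and vertical circles bounding disks above it:
\begin{equation}\label{eq:embed}
(x,y,h)\longmapsto(h\,\omega(x),\,-y)\in S^3 .
\end{equation}
This map preserves orientation. It presents $S^3$ as $\T\times[0,1]$ with horizontal circles collapsed at $h=0$ and vertical circles collapsed at $h=1$.

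\subsubsection{Richardson link}
Write $\pi=wv^{-1}$, where $v\le w$ in Bruhat order and $w$ increases on $\{1,\dots,N-k\}$ and on $\{N-k+1,\dots,N\}$; see~\cite[Proposition~3.15]{KLS}. Let $\beta(v),\beta(w)$ be the positive braid lifts. Then $\Lrich_\pi$ is the closure of $\beta(w)\beta(v)^{-1}$, read from right to left.

\subsubsection{Plabic link}
A \emph{plabic graph} $G$ is a nonempty graph embedded in $\D$, with black and white interior vertices and with boundary vertices of degree one. Thicken the interior vertices to disks and the edges to bands, and give a half twist to each \emph{bicolored} edge, i.e., each edge joining a black vertex to a white one. The boundary curves are the \emph{strands}. They run clockwise around white vertices and counterclockwise around black ones. At a boundary vertex, one strand ends and one begins, both perpendicular to $\partial\D$.

The link $\Lplab_G$ consists of the pairs $(p,t)$ such that a strand passes through $p$ in the direction $\omega(t)$. This is the divide link of~\cite{ACa,STWZ,FPST}. Cutting $S^3$ along page $0$, as in~\cite{Hir}, produces the planar diagram drawn in~\cite{GL}.

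We write $\Lplab_\pi:=\Lplab_G$ for any reduced plabic graph $G$ whose strands join $j$ to $\pi(j)$. We use reducedness only through the following consequence of~\cite[Theorem~13.2]{Pos}:
\begin{quote}
(R)\quad No strand is closed or crosses itself, and two strands never have two crossings which they both visit in the same order.
\end{quote}

\subsubsection{Coxeter link}
Let $C$ be the graph of a strictly increasing, strictly concave function, running from $(0,0)$ to $(N-k,k)$. Assume $C$ is generic, so that its image $\overline C\subset\T$ meets the circle $x+y\in\Z$ in $N$ distinct points. Number these in northwest order, starting from the image of the origin. Following $\overline C$ from each point to the next defines a permutation $\pi_C$.

Let $\lambda_1\ge\dots\ge\lambda_k=0$ be the Young diagram of unit boxes above $C$ in the rectangle $[0,N-k]\times[0,k]$, and put $a_i=\lambda_{i-1}-\lambda_i$. Then $\Lcox_C$ is the closure of the $k$-strand braid
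\[
\ell_2^{a_2}\cdots\ell_k^{a_k}\,\sigma_1\cdots\sigma_{k-1},
\qquad \ell_i:=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1},
\]
read from left to right.

\begin{theorem}[{\cite[Theorem~2.5]{GL}}]\label{thm:iso}
For every $\pi\in S_N$ without fixed points,
\[
\Lperm_\pi\cong\Ltor_\pi\cong\Lrich_\pi\cong\Lplab_\pi .
\]
When $\pi=\pi_C$, these links are also isotopic to $\Lcox_C$.
\end{theorem}

\subsection{Quiver point count and the HOMFLY polynomial}
Now let $G$ be a plabic graph with trivalent interior vertices, not necessarily reduced. A face is \emph{interior} if it does not meet $\partial\D$. As in~\cite{GL}, we assume that no interior face surrounds a component of $G$. Let $n(G)$ be the number of interior faces and $c(G)$ the number of components.

The directed graph $Q_G$ has a vertex for each interior face. It has an arrow across each bicolored edge with interior faces on both sides, keeping the white end on its left. If $Q_G$ has no loops or $2$-cycles, then $G$ is \emph{simple}.

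The \emph{moves} on plabic graphs are contraction--uncontraction of an edge whose ends have the same color, addition or removal of a tail (an edge leading to the boundary), and the square move. The last one switches the colors of a square face with alternating colors, and is allowed when consecutive faces around the square are distinct.

Suppose that a face $F$ is bounded by two edges $e,e'$ joining vertices $u,v$ of different colors. We call $F$ a \emph{boundary leaf face} if $e$ separates it from a boundary face and $e'$ separates it from an interior face $F'$. In this case, set $G':=G-e$ and $G'':=G-\{u,v\}$. To keep these graphs trivalent, loose edges are run to the boundary, and bivalent vertices are suppressed or given tails.

\begin{definition}\label{def:leaf}
The \emph{leaf recurrent} plabic graphs form the smallest class of simple plabic graphs such that:
\begin{enumerate}[(a)]
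\item it contains $G$ whenever $Q_G$ has no arrows;
\item it is closed under move equivalence;
\item it contains $G$ whenever $G$ has a boundary leaf face for which it contains $G'$ and $G''$.
\end{enumerate}
\end{definition}
\noindent In~\cite{GL}, tails may be removed before (c) is applied; by (b), this gives the same class. Reduced plabic graphs and plabic fences are examples~\cite{MS,GL}.

Let $Q$ be a quiver with $n$ vertices, and extend it to an ice quiver $\Qi$ with $m$ frozen vertices. Let $\A(\Qi)$ be the cluster algebra over $\Z$, with frozen variables inverted, and let $\X(\Qi)$ be its spectrum. Choose $\Qi$ to be \emph{really full rank}, meaning that the rows of its $(n+m)\times n$ exchange matrix span $\Z^n$. For a prime power $q$, the \emph{point count}
\[
R(Q;q):=\frac{\#\X(\Qi)(\F_q)}{(q-1)^m}
\]
is independent of this choice~\cite[Proposition~5.11]{LS}.

The HOMFLY polynomial $P(L)\in\Z[a^{\pm1},z^{\pm1}]$ equals $1$ on the unknot and satisfies
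\begin{equation}\label{eq:skein}
aP(L_+)-a^{-1}P(L_-)=zP(L_0).
\end{equation}
Let $\Ptop(L;q)$ be its term of highest degree in $a$, evaluated at $a=q^{-1/2}$ and $z=q^{1/2}-q^{-1/2}$.

\begin{theorem}[{\cite[Theorem~2.9]{GL}}]\label{thm:count}
Every leaf recurrent plabic graph $G$ satisfies
\[
R(Q_G;q)=(q-1)^{c(G)-1}\,\Ptop(\Lplab_G;q).
\]
\end{theorem}

\section{Positroid link isotopies}

In this section we prove Theorem~\ref{thm:iso}. A \emph{post} is a segment in the height direction, joining the ends of two arcs that are drawn at different heights.

\subsection{From plabic links to permutation links}
Let $G$ be reduced. If the strand $S$ ends at $b\in\{1,\dots,N\}$, then its final direction is $\omega(b/N)$. Let $\varphi_S:S\to\R$ be the continuous choice of tangent angle with final value $b/N$. The lift of $S$ is the graph of $\varphi_S$ modulo $1$.

\begin{lemma}\label{lem:turn}
If strands $S,S'$ with targets $b<b'$ meet at $p$, then $0<\varphi_{S'}(p)-\varphi_S(p)<1$.
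\end{lemma}
\begin{proof}
By (R), the parts of $S$ and $S'$ after $p$ are disjoint simple arcs. Follow $S$ from $p$ to $b$, then $\partial\D$ clockwise to $b'$, then $S'$ backwards to $p$. This is a simple closed curve traversed clockwise. Let $\alpha\in(0,1)$ be its interior angle at $p$. By the Umlaufsatz~\cite{Hopf}, its total turning is one full turn:
\[
\Big(\frac bN-\varphi_S(p)\Big)+\frac14+\frac{b'-b}N+\frac14+\Big(\varphi_{S'}(p)-\frac{b'}N\Big)+\Big(\frac12-\alpha\Big)=1 .
\]
Hence $\varphi_{S'}(p)-\varphi_S(p)=\alpha$. If $p$ is a boundary vertex, then one of the two arcs is a point, and the same count gives the value $\frac12$.
\end{proof}

Keep the strands fixed and replace each $\varphi_S$ by
\[
(1-s)\,\varphi_S+s\,\frac bN,\qquad 0\le s\le1 .
\]
Where two strands meet, the difference of these functions stays in $(0,1)$, by Lemma~\ref{lem:turn} and because $0<(b'-b)/N<1$. So this is an isotopy. At $s=1$, the strand ending at $b$ is a simple arc alone in page $b/N$. Therefore $\Lplab_G\cong\Lperm_\pi$.

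\subsection{From Richardson links to permutation links}
Call $j\in\{1,\dots,N\}$ \emph{ascending} if $\pi(j)>j$ and \emph{descending} otherwise. Then $f(j)$ equals $\pi(j)$ or $\pi(j)+N$, respectively. For $m\le N-k$, the inequality $v\le w$ gives
\[
v(m)\le\max\{v(1),\dots,v(m)\}\le\max\{w(1),\dots,w(m)\}=w(m).
\]
Symmetrically, $v(m)\ge w(m)$ for $m>N-k$. Thus $v(m)$ is ascending exactly when $m\le N-k$, and so $f(v(m))$ is an increasing function of $m$.

Draw the closed braid running clockwise around $0\in\C$, with position $j$ at distance $j$ from $0$, and cut it along the positive real axis. A crossing is positive when the strand moving towards $0$ is on top. Strand $m$ goes from position $v(m)$ through position $m$ to position $w(m)$. If strands $m<m'$ cross in $\beta(w)$, then $m'$ moves towards $0$. If they cross in $\beta(v)^{-1}$, then $m'$ moves away from $0$. In both cases $m'$ is on top. (This is the known layering of \emph{Mikado braids}~\cite{Deh,DG}.)

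We may therefore put the strand from $j$ to $\pi(j)$ in the plane $\C\times\{f(j)\}$, and join the strands by posts over the points $1,\dots,N$. The post over $p$ runs between the heights $f(\pi^{-1}(p))$ and $f(p)$, both of which lie in $[p,p+N]$.

The strand from $j$ passes through the lower half-plane, crosses the negative real axis at a point $r_j$, and returns through the upper half-plane to $\pi(j)$. If $j$ is ascending, its height $\pi(j)$ is below every post with $p>\pi(j)$. If $j$ is descending, its height $\pi(j)+N$ is above every post with $p<\pi(j)$. In either case, one of the two arcs of $\R\cup\{\infty\}$ from $r_j$ to $\pi(j)$ has interior free of posts at height $f(j)$. Together with the upper half of the strand, it bounds a disk in the sphere $(\C\times\{f(j)\})\cup\{\infty\}$ whose interior misses the link. Slide the strand across this disk and slightly into the lower half-plane. Do this for one $j$ at a time.

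All strands are now simple arcs in the lower half-plane, a disk on whose boundary $1,\dots,N$ appear clockwise. Hence $\Lrich_\pi\cong K_{2N}$, where for real $M\ge N$ we let $K_M$ be the union of the chords $j\to\pi(j)$ placed in the pages $f(j)/M$. Since $K_N=\Lperm_\pi$, it remains to check that two chords which meet never share a page as $M$ varies. It suffices to show that they satisfy
\[
0<|f(i)-f(j)|<N .
\]
This is clear if $i,j$ are both ascending or both descending. If $i$ is ascending and $j$ is descending, then the intervals $[i,\pi(i)]$ and $[\pi(j),j]$ overlap because the chords meet. So $\pi(j)<\pi(i)$, and $f(j)-f(i)=N-(\pi(i)-\pi(j))$ lies strictly between $0$ and $N$. Therefore $\Lrich_\pi\cong\Lperm_\pi$.

\subsection{From toric permutation links to permutation links}
A \emph{wiring diagram} for $\pi$ is a family of piecewise smooth functions $g_j:[0,1]\to\R$, $j\in\Z$, such that
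\[
g_{j+N}=g_j+1,\qquad g_j(0)<g_{j+1}(0),\qquad g_j(1)=g_{f(j)}(0),
\]
and any two of the graphs are disjoint or cross at a single point. It defines a link diagram on $\T$ with arcs $\tau\mapsto(g_j(\tau),\tau-g_j(\tau))$ and with the steeper arc on top. The linear functions $g_j(\tau)=(j+\tau(f(j)-j))/N$ give $\Ltor_\pi$.

\begin{lemma}\label{lem:wiring}
Every wiring diagram for $\pi$ represents $\Ltor_\pi$.
\end{lemma}
\begin{proof}
For $i<j$, the graphs of $g_i$ and $g_j$ cross exactly when $f(i)>f(j)$, and then arc $j$ is the steeper one. So the diagram is realized by placing arc $j$ at the constant height $1-(f(j)-j)/N$ and adding posts over the endpoints. Now interpolate linearly between two wiring diagrams. If $i<j$ have equal heights, then $f(i)<f(j)$, so $g_i<g_j$ in both diagrams and throughout the interpolation. The interiors of the arcs avoid the posts, which stand over the circle $x+y\in\Z$. Hence the interpolation is an isotopy.
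\end{proof}

Apply the lemma to the diagram in which each arc goes from $d_j$ first up and then right to $d_{\pi(j)}$. (This is a toric grid diagram; cf.~\cite{OSS} and~\cite[Remark~2.2]{GL}.) For $i<j$, the only possible crossing is between the horizontal part of arc $i$ and the vertical part of arc $j$. So this is a wiring diagram, and vertical segments are on top.

Raise the vertical segments to $h=1$. By~\eqref{eq:embed}, the one starting at $d_j$ shrinks to the point $j$ of the binding. The horizontal segment that follows it becomes a simple arc from $j$ to $\pi(j)$ in page $\pi(j)/N$. Therefore $\Ltor_\pi\cong\Lperm_\pi$.

\subsection{From toric permutation links to Coxeter links}
Let $L_C$ be the link with diagram $\overline C$, with the steeper branch on top. We first check that $L_C\cong\Ltor_{\pi_C}$. The map $(x,y,h)\mapsto(y,x,1-h)$ is an orientation-preserving homeomorphism of $S^3$. It keeps steeper branches on top and turns the northwest numbering into a southeast one. Write $C$ as $y=Y(\tau)$, where $\tau=x+y$; the function $Y$ is strictly concave. The reflected diagram is given by the functions $Y(r+\tau)+m$ with $r\in\{0,\dots,N-1\}$ and $m\in\Z$. The difference of two of them is a nonzero constant or is strictly monotone. So they form a wiring diagram for $\pi_C$, and Lemma~\ref{lem:wiring} applies.

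Next write $C$ as $x=\xi(y)$, so that $\lambda_i=\lfloor\xi(k-i)\rfloor$. By concavity, the earlier branch is on top at every crossing. As in~\cite[Section~4.4]{GL}, $L_C$ is thus the curve $(\xi(y),y,h(y))$, $0\le y\le k$, for any strictly decreasing $h$, closed up by a post over $(0,0)$. Deforming $\xi$ with its ends fixed is an isotopy provided that the curve avoids the post, i.e., that $\xi(1),\dots,\xi(k-1)$ avoid $\Z$. We may therefore assume that $\xi(k-i)=\lambda_i+\varepsilon$ for $1\le i<k$, with $\varepsilon>0$ small.

Regard $y$ modulo $1$ as time and $(h,x)$ as polar coordinates. Then $L_C$ is a closed braid of $k$ points on $k$ concentric circles, which start on a common ray up to an error of $\varepsilon$. Since the radii are distinct, we may carry out the motion in two stages.

First, the points rotate on their circles. For $i\ge2$, the $i$-th point from the center goes $\lambda_{i-1}-\lambda_i=a_i$ times around the points inside it, while the rotation of the innermost point has no effect. The coordinates $(h,x,y)$ are right-handed, so this stage is $\ell_2^{a_2}\cdots\ell_k^{a_k}$.

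Second, the innermost point travels along the post to the outermost circle, and every other point moves one circle inward. The post is at angle $0$ and the other points are at angle $\varepsilon$, so the traveling point makes a positive half-turn around each of them in order. This stage is $\sigma_1\cdots\sigma_{k-1}$. Hence $L_C\cong\Lcox_C$, and Theorem~\ref{thm:iso} is proved.\qed

\section{Quivers}

Following~\cite{MS,LS,GL}, the \emph{locally acyclic} (or \emph{Louise}) quivers form the smallest mutation-invariant class that contains all quivers without arrows and has the following property: if an arrow between $i$ and $j$ lies on no bi-infinite directed walk in $Q$, and $Q-\{i\}$, $Q-\{j\}$, $Q-\{i,j\}$ are in the class, then so is $Q$. By induction on this definition, adding an isolated vertex preserves the class.

For a set $S$ of mutable vertices, let $\Qi[S]$ be the result of freezing $S$. Muller's localization theorem~\cite[Proposition~3.1, Lemma~3.4, Theorem~4.1, and Section~5]{Mul} states that
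\begin{equation}\label{eq:muller}
\A(\Qi)[x_s^{-1}:s\in S]=\A(\Qi[S])\qquad\text{if $Q-S$ is locally acyclic.}
\end{equation}

Mutation and freezing preserve really full rank. In particular, $R(Q;q)$ is a mutation invariant. It is multiplicative under disjoint unions, since these correspond to products of cluster varieties. For the one-vertex quiver $A_1$, counting solutions of $xx'=1+y$ with $y\ne0$ gives
\begin{equation}\label{eq:A1}
R(A_1;q)=\frac{q^2-q+1}{q-1}=(q-1)+\frac q{q-1}.
\end{equation}

\begin{lemma}\label{lem:leaf}
Suppose that the vertex $i$ of $Q$ lies on exactly one arrow, whose other end is $j$. If $Q':=Q-\{i\}$ and $Q'':=Q-\{i,j\}$ are locally acyclic, then so is $Q$, and
\[
R(Q;q)=(q-1)R(Q';q)+qR(Q'';q).
\]
\end{lemma}
\begin{proof}
The quiver $Q-\{j\}=Q''\sqcup A_1$ is locally acyclic, and no bi-infinite walk passes through $i$. So $Q$ is locally acyclic. The exchange relation at $i$ reads $x_ix_i'=M+x_jM'$, where $M,M'$ are monomials in frozen variables. Hence $x_i$ and $x_j$ have no common zero. Inclusion--exclusion and~\eqref{eq:muller} give
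\[
R(Q;q)=(q-1)R(Q';q)+(q-1)R(A_1;q)R(Q'';q)-(q-1)^2R(Q'';q).
\]
By~\eqref{eq:A1}, the total coefficient of $R(Q'';q)$ is $q$.
\end{proof}

\begin{remark}
The inclusion--exclusion formula and the leaf recurrence both appear in~\cite[Section~5]{GL}; the shortcut is to deduce the second from the first. For trees, a leaf recurrence goes back to Chapoton~\cite{Cha}.
\end{remark}

\section{Skein relations}

In this section we prove Theorem~\ref{thm:count}. Auxiliary plabic graphs may have interior vertices of any degree, including $0$.

\subsection{Local moves}

\begin{lemma}[{cf.~\cite{STWZ,FPST}}]\label{lem:moves}
The isotopy class of $\Lplab_G$ is preserved by:
\begin{enumerate}[\normalfont(i)]
\item contracting a non-loop edge whose ends have the same color;
\item inserting or suppressing a bivalent vertex;
\item replacing a boundary vertex by a nearby leaf of either color;
\item the square move.
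\end{enumerate}
\end{lemma}
\begin{proof}
A regular homotopy of the strands lifts to an isotopy as long as no two branches pass through the same point in the same direction. Operation (i) changes the strands by a planar isotopy. The two strands along an edge have opposite directions, so they may slide across each other; this gives (ii). For (iii), push the leaf to $\partial\D$. The strand then makes its turn over a boundary point, where the circle of directions is collapsed, so the color of the leaf is forgotten. For (iv), draw the square with its four legs along the coordinate axes. Its four strands can be drawn nearly parallel to the axes, pointing east, west, north, and south. The move slides each of them across the one with the opposite direction.
\end{proof}

Using (iii), we replace all boundary vertices by leaves. The boundary faces then merge into a single \emph{outer face}, which every component touches. By (iii) and (i), a leaf in the outer face can be recolored and contracted, that is, deleted. It follows that all moves preserve $\Lplab_G$.

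The moves also preserve $n(G)$, $c(G)$, and the mutation class of $Q_G$ (with loops and $2$-cycles canceled)~\cite[Section~6]{FPST}. Indeed, contractions and tails involve no arrows. A square move reverses the arrows at the square and changes by one the net number of arrows between consecutive neighboring faces, and this is mutation at the square.

\subsection{The skein relation}
Set
\[
H(G):=a^{1+n(G)-c(G)}P(\Lplab_G),\qquad \delta:=\frac{1-a^{-2}}z .
\]
By Euler's formula, $n(G)-c(G)$ is the number of edges minus the number of vertices. So $H$ is unchanged by the operations of Lemma~\ref{lem:moves}. A single vertex gives the unknot and has $H=1$. Adding an isolated vertex in the outer face adds a split unknot. This multiplies $P$ by $(a-a^{-1})/z$, and so it multiplies $H$ by $\delta$.

The next lemma is the skein relation of~\cite[Section~7.2]{GL}, stated for an arbitrary bigon.

\begin{lemma}\label{lem:bigon}
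If edges $e,e'$ join a white vertex to a black vertex and bound a face, then
\[
H(G)=zH(G-e)+H(G-e-e').
\]
\end{lemma}
\begin{proof}
Draw the white vertex on the left and the black vertex on the right, with a narrow gap between them. Both strands in the gap run downward, and they cross once for each of $e,e'$. At a crossing, the branch heading southwest has the larger angle and is on top, so the crossing is positive. Thus the links of $G$, $G-e$, and $G-e-e'$ agree outside a ball, in which they are the two-strand braids $\sigma^2$, $\sigma$, and $1$. They are therefore $L_+$, $L_0$, and $L_-$ in~\eqref{eq:skein}. Each deleted edge lowers the exponent of $a$ in $H$ by one, which gives the formula.
\end{proof}

\subsection{Quivers without arrows}

\begin{proposition}\label{prop:base}
If every component and every bicolored edge of $G$ touches the outer face, then $H(G)=\delta^{\,c(G)-1}(z+\delta)^{n(G)}$.
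\end{proposition}
\begin{proof}
We induct on the total number of vertices and edges, starting from a single vertex. Each reduction below preserves the hypothesis. By Lemma~\ref{lem:moves}(i), we may assume that every edge is a loop or is bicolored.

Suppose that there is a loop at a vertex $x$. By hypothesis, it can enclose only other loops at $x$, so some loop $\gamma$ at $x$ bounds a face. The strands of $G$ are those of $G-\gamma$ together with a small circle inside the thickened vertex $x$, regardless of the corner of $x$ in which $\gamma$ is placed. The hypothesis implies that $x$ touches the outer face, so we may place $\gamma$ in that face. Subdivide $\gamma$ by a vertex $y$ of the opposite color and apply Lemma~\ref{lem:bigon}. In the two resulting graphs, $y$ is respectively a leaf and an isolated vertex in the outer face. Hence $H(G)=(z+\delta)H(G-\gamma)$, as required.

Now suppose that there are no loops, so that every edge touches the outer face. Then $G$ has a vertex $y$ of degree at most $2$. Otherwise, a maximal path and two further edges at one of its ends would contain three internally disjoint paths with common endpoints, and the middle one would not touch the outer face. If $y$ is isolated, then $H(G)=\delta H(G-y)$. If $y$ is a leaf, delete it. If $y$ is bivalent, suppress it; the new edge is not bicolored. In each case we conclude by induction.
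\end{proof}

\subsection{Leaf recurrent plabic graphs}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $n=n(G)$, $c=c(G)$, and $z=q^{1/2}-q^{-1/2}$, so that $q-1=q^{1/2}z$. We prove the following by induction along Definition~\ref{def:leaf}: the quiver $Q_G$ is locally acyclic, $H(G)$ contains no positive power of $a$, and its $a^0$-coefficient $h_G(z)$ is nonzero, has nonnegative coefficients, and satisfies
\begin{equation}\label{eq:goal}
R(Q_G;q)=q^{n/2}z^{c-1}h_G(z).
\end{equation}

(a) If $Q_G$ has no arrows, then Proposition~\ref{prop:base} applies and gives $h_G=z^{1-c}(z+z^{-1})^n$. By~\eqref{eq:A1}, $R(A_1;q)=q^{1/2}(z+z^{-1})$, so~\eqref{eq:goal} holds.

(b) Moves preserve $H(G)$, $n$, $c$, and the mutation class of $Q_G$.

(c) Let $F$ be a boundary leaf face. The graphs $G'$ and $G''$ differ from $G-e$ and $G-e-e'$ only by leaves and bivalent vertices on the outer face, which affect none of $H$, $n$, $c$, or the quiver. Deleting $e$ and then $e'$ merges $F$ and then $F'$ into the outer face. Hence $Q_{G'}=Q_G-\{F\}$ and $Q_{G''}=Q_G-\{F,F'\}$, and both graphs have $c$ components by Euler's formula. The only arrow at $F$ joins it to $F'$. By Lemma~\ref{lem:bigon}, $H(G)=zH(G')+H(G'')$, so the claims about $H(G)$ hold with $h_G=zh_{G'}+h_{G''}$. By Lemma~\ref{lem:leaf}, $Q_G$ is locally acyclic and
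\[
R(Q_G;q)=q^{1/2}z\cdot q^{(n-1)/2}z^{c-1}h_{G'}+q\cdot q^{(n-2)/2}z^{c-1}h_{G''}=q^{n/2}z^{c-1}h_G .
\]

This completes the induction. Since $h_G\neq0$, the top term of $P(\Lplab_G)$ is $a^{c-n-1}h_G(z)$. Therefore
\[
(q-1)^{c-1}\Ptop(\Lplab_G;q)=(q^{1/2}z)^{c-1}q^{(n+1-c)/2}h_G(z)=q^{n/2}z^{c-1}h_G(z)=R(Q_G;q).\qedhere
\]
\end{proof}

\end{document}
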